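\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The maximal number of nonlocal linearizing transformations for scalar ordinary differential equations and a method of finding them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many order preserving transformations $w=F$, $dz=G\,dt$ can take a scalar ordinary differential equation (ODE) of order $n$ to a linear equation with constant coefficients. The functions $F$ and $G$ may contain derivatives of any order. For $n\geq5$, either all linearizing transformations are contact transformations, or there are at most $n+1$ of them up to affine changes of $w$ and $z$. The bound is attained, and a nonlocal linearizing transformation is unique unless the equation belongs to one explicit family. For $n=4$ the bound holds when $w$ and $dw/dz$ contain only first derivatives, and a second exceptional family appears. Examples show that neither this restriction nor the restriction on $n$ can be removed. Whenever the bound applies, the nonlocal transformations are obtained from the equation by three quadratures, without an integral of motion. For Sundman transformations we give an explicit test and construction for every $n\geq4$ and every constant coefficient target.
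\end{abstract}

\section{Introduction}

Linearization of ODEs by point and contact transformations goes back to Lie; see \cite{Olver}, and \cite{GL,Lyakhov} for recent algorithmic work. The nonlocal theory has mostly advanced one order at a time. For Sundman transformations, $w=F(t,x)$, $dz=G(t,x)dt$, the second order problem was treated by Duarte, Moreira and Santos \cite{DMS} for the free particle, and by Nakpim and Meleshko \cite{NM2} and Sinelshchikov \cite{Sin} for other constant coefficient targets. In the third order, criteria are known for the targets $w'''=0$ \cite{EWLE,EE} and $w'''+aw=0$ \cite{NM3}. For the simplest linear target they have been carried up to the fifth order; see \cite{SN} and the references there. Generalized linearizing transformations, in which $G$ contains derivatives, were studied for orders two and three in \cite{CSL06,MR,TS}. For arbitrary order, Berkovich \cite{Ber} characterized linearizability by the existence of a factorization into first order nonlinear operators.

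Chandrasekar, Senthilvelan and Lakshmanan \cite{CSL} asked for the maximal number of linearizing transformations of a given ODE. By rewriting a known integral of motion they found infinite sequences of nonlocal transformations in the second order and two sets of transformations in the third. They also described a construction for order $n$. That construction needs a suitably split integral as input, and it does not tell whether other transformations exist.

Here we answer their question for every $n\geq5$, in a class that contains their point, contact, Sundman and generalized linearizing transformations. The maximal number of nonlocal transformations is $n+1$, and we find all equations that have more than one. We also show that no integral is needed to obtain them, and we give a single Sundman test for all $n\geq4$. To our knowledge, neither a finiteness result of this kind nor such a test was available before.

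Sec.~\ref{s2} describes the transformations and states the main result. Sundman transformations are treated in Sec.~\ref{s3} and the remaining types in Sec.~\ref{s4}. Sec.~\ref{s5} shows that the hypotheses are sharp, and Sec.~\ref{s6} contains the conclusion. The coefficient calculations are in Appendix~A.

\section{$n$th order ODEs}\label{s2}

Write $x_k=d^kx/dt^k$, let $D$ be the total derivative, and consider
\begin{equation}
x_n=\Phi(t,x,x_1,\dots,x_{n-1}).\label{ode}
\end{equation}
All functions are complex analytic, and all statements are local, near generic points. The upper bounds therefore hold for real analytic equations as well. The space with coordinates $t,x,\dots,x_k$ is denoted by $J^k$. The order of a function is the least $k\geq 0$ for which it is a function on $J^k$.

Let $F$ and $G\neq0$ be functions of any finite order, and put
\begin{equation}
w=F,\qquad dz=G\,dt,\qquad \nabla=G^{-1}D,\qquad w_k=\nabla^kF.\label{tr}
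\end{equation}
The transformation is \emph{order preserving} if $w_k$ has order $k$ for all large $k$. It is \emph{linearizing} if, in addition, (\ref{ode}) is the result of solving
\begin{equation}
L(\nabla)F\equiv w_n+a_{n-1}w_{n-1}+\dots+a_0w_0=c\label{lin}
\end{equation}
for $x_n$, for some constants $a_k$ and $c$. The coefficients are taken constant because $z$ is in general not a local variable. We call $(F,G)$ and $(k_1F+k_2,k_3G)$, with constants $k_i$ and $k_1k_3\neq0$, \emph{equivalent}. Transformations are always counted up to equivalence, and different ones may have different targets (\ref{lin}).

The transformations of types (1)--(4) in \cite[Sec.~4]{CSL} are order preserving, since there $G$ has order at most $n-1$ and $w_{n-1}$ is an integral of order $n-1$. We do not consider nonlocal dependent variables or targets of lower order.

\subsection{The nature of the transformations}\label{nature}

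Let (\ref{tr}) be order preserving. Define its \emph{depth} $r$ as the larger of the orders of $w_0$ and $w_1$. We show that $r$ is $1$ or $2$, using brackets as in the classical proof of B\"acklund's theorem on contact transformations.

The function $G=Dw_0/w_1$ has order at most $r+1$. Let $j\geq1$ be the last index such that $w_0,\dots,w_j$ all have order at most $r$. Then $w_{j+1}=Dw_j/G$ has order $r+1$, and each further application of $\nabla$ raises the order by one. Order preservation gives $j=r$. Hence $r\geq1$, and $w_k$ has order $k$ for $k>r$.

On functions on $J^r$ we have $D=D_r+x_{r+1}\partial_{x_r}$, where $D_r$ is the truncated total derivative. Both $G$ and $Dw_r$ are affine in $x_{r+1}$, and their ratio depends on $x_{r+1}$. Therefore
\[
\nabla=X+w_{r+1}Y\quad\text{on functions on }J^r,
\]
where $X,Y$ is a basis of the plane spanned by $D_r$ and $\partial_{x_r}$. It follows that $Xw_k=w_{k+1}$ and $Yw_k=0$ for $k<r$, while $Xw_r=0$ and $Yw_r=1$.

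Put $Z_0=Y$ and $Z_{i+1}=[Z_i,X]$. By induction, for $0\leq i,k\leq r$, the function $Z_iw_k$ equals $1$ if $k=r-i$ and $0$ otherwise. Thus $w_0,\dots,w_r$ are independent, and $[Y,Z_1]$ annihilates all of them.

Suppose $r\geq2$. Since $Yw_0=Yw_1=0$, the field $Y$ is not proportional to $\partial_{x_r}$. The field $Z_1$ has a nonzero $\partial_{x_{r-1}}$ component, so $[Y,Z_1]$ has a nonzero $\partial_{x_{r-2}}$ component. In particular $[Y,Z_1]\neq0$.

The fields $X,Y,Z_1,Z_2$ and $[Y,Z_1]$ lie in the span of $D_r,\partial_{x_r},\partial_{x_{r-1}},\partial_{x_{r-2}}$. If $r\geq3$, the first four act on $w_0,w_r,w_{r-1},w_{r-2}$ by a nonsingular matrix. This forces $[Y,Z_1]=0$, a contradiction. Hence $r\leq2$.

Now put $y=w_r$, and complete $w_0,\dots,w_r$ to coordinates on $J^r$ by a function $s$ with $Ys=0$. Then
\begin{equation}
Y=\partial_y,\qquad X=\sum_{k<r}w_{k+1}\partial_{w_k}+\sigma\,\partial_s,\qquad [Y,Z_1]=\sigma_{yy}\partial_s,\label{frame}
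\end{equation}
where $\sigma=\nabla s$. There are three types.
\begin{itemize}
\item[(I)] \emph{$r=1$ and $\sigma_{yy}=0$.} Write $\sigma=\sigma_0+\sigma_1y$, and replace $s$ by an integral of $\partial_w+\sigma_1\partial_s$. Then $\sigma=\sigma(w,s)$, and $\sigma\neq0$ because $X,Y,Z_1$ are independent. The plane of $X,Y$ is annihilated by $dw-(y/\sigma)ds$, so taking $(s,w,y/\sigma)$ as new $(t,x,x_1)$ is a contact transformation. After it, (\ref{tr}) is the Sundman transformation $w=x$, $dz=dt/\sigma$.
\item[(II)] \emph{$r=1$ and $\sigma_{yy}\neq0$.}
\item[(III)] \emph{$r=2$.} Here $\sigma_{yy}\neq0$ automatically.
\end{itemize}
Every transformation $w=F(t,x)$, $dz=G(t,x,\dot x)dt$ for which $DF/G$ depends on $\dot x$ is order preserving and has depth $1$.

\subsection{The maximal number}

\begin{theorem}\label{main}
Let $n\geq5$, or let $n=4$ and admit only transformations of depth $1$. If (\ref{ode}) has a linearizing transformation, then one of the following holds.
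\begin{itemize}
\item[(a)] All its linearizing transformations are contact transformations.
\item[(b)] After a contact transformation the equation is
\begin{equation}
M(xD)\,t=c,\label{fam}
\end{equation}
where $M$ is a monic polynomial of degree $n+1$ with constant coefficients. Its linearizing transformations are exactly
\begin{equation}
w=x-\lambda t,\qquad dz=dt/x,\qquad M(\lambda)=0.\label{famtr}
\end{equation}
\item[(c)] The order is $4$, and after a contact transformation the equation is
\begin{equation}
\big((v+p-bt)D\big)^3v=0,\qquad (v+p-bt)\,\dot x=v^{-5/2}+(\tilde p-\tilde bx)v^{-3/2}.\label{exo}
\end{equation}
Here $p,\tilde p,b,\tilde b$ are constants, and the second relation defines $v(t,x,\dot x)$. There are exactly two linearizing transformations,
\begin{equation}
w=t,\quad dz=\frac{dt}{v+p-bt},\qquad\text{and}\qquad \tilde w=x,\quad d\tilde z=v^{-3/2}dz.\label{exotr}
\end{equation}
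\item[(d)] The linearizing transformation is unique.
\end{itemize}
In particular, outside case (a) the maximal number of linearizing transformations is exactly $n+1$.
\end{theorem}

In case (a) the number is infinite, since any solution of the homogeneous linear equation may be added to $w$. The theorem is proved in Secs.~\ref{s3} and \ref{s4}.

\subsection{Expansion by weight}\label{weight}

One expansion is used throughout. Let $X,Y$ be any two vector fields on a manifold $N$, and let $y_1,y_2,\dots$ be further variables, with $y_k$ of weight $k$. Put $\delta=y_1Y+\sum_{k\geq1}y_{k+1}\partial_{y_k}$. For functions $Q,h$ on $N$ with $YQ\neq0$, define
\[
\varphi=\frac{Y^2Q}{YQ},\quad \gamma=Yh,\quad \rho=\frac{XQ}{YQ},\quad \eta=\frac{XYQ}{YQ},\quad \xi=Xh,
\]
\[
S_k=\frac{e^{kh}}{YQ}\big(e^{-h}(X+\delta)\big)^kQ .
\]
Then $S_1=y_1+\rho$ and
\begin{equation}
S_{k+1}=\big(X+\delta+(\varphi-k\gamma)y_1+\eta-k\xi\big)S_k.\label{S}
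\end{equation}
So $S_k$ is a polynomial in the $y_i$ of weight at most $k$. Its parts $T_k$ of weight $k$ and $R_k$ of weight $k-1$ satisfy $T_1=y_1$, $R_1=\rho$ and
\begin{align}
T_{k+1}&=\big(\delta+(\varphi-k\gamma)y_1\big)T_k,\label{T}\\
R_{k+1}&=\big(\delta+(\varphi-k\gamma)y_1\big)R_k+(X+\eta-k\xi)T_k.\label{R}
\end{align}
We write $[y_iy_j]P$ for the coefficient of $y_iy_j$ in $P$, doubled if $i=j$. The next two lemmas are proved in Appendix~A.

\begin{lemma}\label{l1}
For $k\geq2$ we have $A_1:=[y_1y_{k-1}]T_k=k\varphi-\big(\binom k2+1\big)\gamma$. For $k\geq4$, with $A_2:=[y_2y_{k-2}]T_k$,
\begin{equation}
\gamma=\frac{6\,\big(2A_2-(k-1)A_1\big)}{(k-3)(k+1)(k+2)},\qquad
\varphi=\frac{A_1+\big(\binom k2+1\big)\gamma}{k}.\label{gam}
\end{equation}
\end{lemma}

\begin{lemma}\label{l2}
Let $m\geq3$ and $Y=\partial_y$. Let $\hat\rho,\hat\eta,\hat\xi$ be functions of $y$, let $\hat B$ be a constant, and put
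\[
H=\delta^{m-1}\hat\rho+\sum_{l=1}^{m-1}\delta^{m-1-l}\big((\hat\eta-l\hat\xi)y_l\big)+\hat By_{m-1}.
\]
Suppose that at some value of $y$ the polynomial $H$ vanishes, and so do the first two $y$-derivatives of its coefficient of $y_{m-1}$. Then at that value
\begin{equation}
\hat\rho''+(m-1)\hat\eta'=\tbinom m2\hat\xi',\qquad 3(m+1)\hat\eta'=(2m^2+m+3)\hat\xi'.\label{rel}
\end{equation}
Moreover $\hat\eta'=\hat\xi'=0$ if $m\geq5$, and $2\hat\eta''=5\hat\xi''$ if $m=4$.
\end{lemma}

\section{Sundman transformations}\label{s3}

Let $n\geq4$. We look for all linearizing transformations with $F=F(t,x)$, $G=G(t,x)$ and $F_x\neq0$. Apply Sec.~\ref{weight} with $X=\partial_t$, $Y=\partial_x$, $y_k=x_k$, $Q=F$ and $e^h=G$. The condition for linearization is the identity
\begin{equation}
E:=x_n-\Phi=S_n+\sum_{k=1}^{n-1}a_kG^{n-k}S_k+\frac{G^n}{F_x}(a_0F-c).\label{E}
\end{equation}

\subsection{Terms of weight $n$}

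By (\ref{E}), $E$ must be a polynomial of weight at most $n$ in $x_1,\dots,x_n$, with top part $T_n$. Formula (\ref{gam}) with $k=n$ then gives
\[
\varphi=F_{xx}/F_x,\qquad\gamma=G_x/G
\]
directly from the coefficients $A_1=[x_1x_{n-1}]E$ and $A_2=[x_2x_{n-2}]E$.

If $\gamma\equiv0$, every linearizing Sundman transformation has $G=G(t)$ and is a point transformation. In the rest of this section we assume $\gamma\neq0$.

\subsection{Terms of weight $n-1$}

The unknowns $\rho=F_t/F_x$, $\eta=F_{xt}/F_x$, $\xi=G_t/G$ and $B=a_{n-1}G$ satisfy
\begin{equation}
\rho_x=\eta-\varphi\rho,\qquad\eta_x=\varphi_t,\qquad\xi_x=\gamma_t,\qquad B_x=\gamma B.\label{xder}
\end{equation}
The part of $E$ of weight $n-1$ must equal $R_n+BT_{n-1}$. Equate coefficients, and add the first two $x$-derivatives of the equation coming from $x_{n-1}$. By (\ref{R}) the unknowns are differentiated only in $x$, so (\ref{xder}) removes all their derivatives. The result is a \emph{linear algebraic} system $\Sigma$ for $\rho,\eta,\xi,B$. Put
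\[
\Delta=\gamma_x-\gamma^2-\varphi\gamma .
\]
We claim that $\Sigma$, if consistent, determines all four unknowns where $\Delta\neq0$, and determines $\eta$ and $\xi$ if $\Delta\equiv0$.

To see this, fix $t$. Choose a nonconstant $y(x)$ and a nonzero $\sigma(x)$ with $y_{xx}=\varphi y_x$ and $\sigma_x=-\gamma\sigma$. With primes denoting $d/dy$,
\[
\sigma'=-\gamma\sigma/y_x\neq0,\qquad\sigma''=-\Delta\sigma/y_x^2 .
\]
Take a solution of the homogeneous part of $\Sigma$ at one point, and extend it in $x$ by the homogeneous part of (\ref{xder}). This gives
\[
\eta=\alpha,\qquad\xi=\tau,\qquad\rho=(\alpha y+\beta)/y_x,\qquad B=\hat B/\sigma,
\]
with constants $\alpha,\tau,\beta,\hat B$.

The homogeneous part of (\ref{R}) is obtained by dropping $XT_k$. Introduce the new variables $y_k=(\sigma\delta)^ky=y_x\sigma^kT_k$. Then $\hat R_k=y_x\sigma^kR_k$ obeys
\[
\hat R_{k+1}=\sigma\delta\hat R_k+(\alpha-k\tau)\sigma y_k .
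\]
Hence $y_x\sigma^n(R_n+BT_{n-1})$ is the polynomial $H$ of Lemma~\ref{l2} with
\[
m=n,\qquad\hat\rho=(\alpha y+\beta)\sigma,\qquad\hat\eta=\alpha\sigma,\qquad\hat\xi=\tau\sigma ,
\]
and the homogeneous system is exactly the hypothesis of that lemma.

For $n\geq5$ the lemma gives $\alpha=\tau=0$. For $n=4$ it gives $5\alpha=13\tau$. It also gives $2\alpha=5\tau$ if $\sigma''\neq0$, and the first relation in (\ref{rel}) gives $5\alpha=6\tau$ if $\sigma''=0$. So $\alpha=\tau=0$ in every case. The coefficient of $y_{n-1}$ and its derivative now read $\beta\sigma'+\hat B=0$ and $\beta\sigma''=0$. This proves the claim.

\subsection{Method of finding the transformations}\label{method}

If $\Sigma$ is inconsistent, or if the quantities it determines violate (\ref{xder}), no linearizing Sundman transformation exists. Otherwise
\begin{equation}
F_x=\exp\int(\eta\,dt+\varphi\,dx),\qquad G=\exp\int(\xi\,dt+\gamma\,dx)\label{quad}
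\end{equation}
are fixed up to constant factors. Put $\hat E=F_xG^{-n}E$. A candidate $F$ is linearizing precisely when
\begin{equation}
\hat E\ \text{is an affine function of }w_0,\dots,w_n\text{ with constant coefficients.}\label{check}
\end{equation}

\subsubsection{The case $\Delta\neq0$}
Here $\rho$ is known, and the only candidate is $F=\int F_x(\rho\,dt+dx)$.

\subsubsection{The case $\Delta\equiv0$}
Now $(1/G)_x/F_x$ is a nonzero function $g(t)$. Put $s=\int dt/g$ and $s_k=\nabla^ks$. Since $(s_1)_x=F_x$, we have $F=s_1-\psi(s)$ for some function $\psi$, and $s,s_1,\dots,s_{n+1}$ are coordinates on $J^n$. The required identity is
\[
\hat E=L(\nabla)\big(s_1-\psi(s)\big)-c .
\]
Let $e_k(s)$ be the coefficient of the monomial $s_k$ in the known polynomial $\hat E$. Then
\[
e_n=a_{n-1}-\psi',\qquad e_{n-1}=a_{n-2}-a_{n-1}\psi' .
\]
If $e_n$ is not constant, then $\psi'=e_{n-1}'/e_n'-e_n$, and again there is one candidate.

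If $e_n$ is constant, then $\psi=\lambda s$ up to an additive constant. Hence $\hat E=M(\nabla)s-c$ with $M(\mu)=(\mu-\lambda)L(\mu)$. The polynomial $M$ is read off from $\hat E$, so $\lambda$ must be one of its roots. Conversely, if $\hat E$ has this form, every root gives a linearizing transformation, and distinct roots give inequivalent ones. Taking $(s,s_1)$ as new $(t,x)$ yields (\ref{fam}) and (\ref{famtr}).

We have proved the following.

\begin{theorem}\label{sund}
Let $n\geq4$. Equation (\ref{ode}) is linearizable by a Sundman transformation with $G_x\neq0$ if and only if
\begin{itemize}
\item[(i)] $E$ is a polynomial of weight at most $n$, and (\ref{gam}) gives $\gamma\neq0$;
\item[(ii)] $\Sigma$ is consistent, and the quantities it determines satisfy (\ref{xder});
\item[(iii)] the single candidate found above satisfies (\ref{check}), or else $\Delta\equiv0$ and $\hat E=M(\nabla)s-c$ with $M$ a constant coefficient polynomial.
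\end{itemize}
The procedure gives all such transformations. There is only one unless the equation is point equivalent to (\ref{fam}).
\end{theorem}

\subsection{Example}

Consider
\begin{equation}
x^4x_4+7x^3x_1x_3+4x^3x_2^2+11x^2x_1^2x_2+xx_1^4=t .\label{ex}
\end{equation}
Here $A_1=7/x$ and $A_2=8/x$, so $\gamma=-1/x$, $\varphi=0$ and $\Delta=0$. The left side is $(xD)^5t$, so (\ref{ex}) is (\ref{fam}) with $M(\mu)=\mu^5-1$. For each fifth root of unity $\lambda$, the transformation $w=x-\lambda t$, $dz=dt/x$ gives
\[
w_4+\lambda w_3+\lambda^2w_2+\lambda^3w_1+\lambda^4w_0=0 .
\]
In the same way $(xD)^nx=t$ has $n+1$ inequivalent linearizing transformations. If $M$ has $n+1$ distinct real roots, all the transformations (\ref{famtr}) are real.

\section{Generalized linearizing transformations}\label{s4}

We now work under the hypotheses of Theorem~\ref{main}. Let $(F,G)$ be a linearizing transformation of the largest available depth $r$. If $r=1$ and some linearizing transformation has type (I), choose that one. Let $(\tilde F,\tilde G)$ be any other. Note that $n-r\geq3$.

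\subsection{Comparison of two transformations}\label{compare}

Both $L(\nabla)F-c$ and $\tilde L(\tilde\nabla)\tilde F-\tilde c$ are affine in $w_n$ and have the same zeros. They therefore coincide once the second is divided by its coefficient of $w_n$.

We use this at several \emph{levels} $j$. Suppose that $w_0,\dots,w_j$, $\tilde w_0,\dots,\tilde w_j$ and $h=\log(\tilde G/G)$ are functions on a manifold $N$. Suppose also that $\nabla=X+\delta$ as in Sec.~\ref{weight}, with $y_k=w_{j+k}$, and that $Q=\tilde w_j$ has $YQ\neq0$. Then, with $m=n-j$,
\begin{equation}
S_m+\sum_{k=1}^{m-1}\tilde a_{j+k}e^{(m-k)h}S_k=y_m+\sum_{k=1}^{m-1}a_{j+k}y_k+(\text{a function on }N).\label{cmp}
\end{equation}
In particular $T_m=y_m$. By Lemma~\ref{l1}, this implies $\varphi=\gamma=0$ whenever $m\geq4$.

\subsubsection{Level $r+1$}
Take $N=J^{r+1}$, with $\partial/\partial w_{r+1}$ in the role of $Y$. The function $e^h=\nabla\tilde w_0/\tilde w_1$ is affine in $w_{r+1}$. The function $Q=e^{-h}\nabla\tilde w_r$ is a nonconstant fractional linear function of $w_{r+1}$ with this denominator. Hence $\varphi=-2\gamma$. Since $m\geq2$, the condition $A_1=0$ gives $\gamma=0$.

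Thus $h$ is a function on $J^r$. For $k<r$ the function $\nabla\tilde w_k=e^h\tilde w_{k+1}$ is then also a function on $J^r$. So, with $X,Y$ as in (\ref{frame}),
\begin{equation}
Y\tilde w_k=0,\qquad X\tilde w_k=e^h\tilde w_{k+1}\qquad(k<r).\label{low}
\end{equation}
Also $Y\tilde w_r\neq0$, because $\tilde w_{r+1}$ has order $r+1$.

\subsubsection{Level $r$}
Take $N=J^r$ and $Q=\tilde w_r$. If $m=n-r\geq4$, then
\begin{equation}
h_y=0,\qquad Q_{yy}=0 .\label{reg}
\end{equation}
If $m=3$, put $u=\varphi-\gamma$. By (\ref{T}),
\[
T_3=y_3+(3\varphi-4\gamma)y_1y_2+\big(u_y+(\varphi-2\gamma)u\big)y_1^3 .
\]
So $\varphi=4u$, $\gamma=3u$ and $u_y=2u^2$. Either $u=0$ and (\ref{reg}) holds, or $u=-1/(2v)$ and
\begin{equation}
v=y-q,\qquad Q=\frac\alpha v+\beta,\qquad e^h=\kappa v^{-3/2}.\label{sing}
\end{equation}
Here $q,\alpha,\beta,\kappa$ are independent of $y$, and $\alpha\kappa\neq0$.

\subsection{Nonexistence of other transformations}

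\subsubsection{Type (I)}
By (\ref{low}), $e^hQ=X\tilde w_0$ is affine in $y$, which excludes (\ref{sing}). Hence $\tilde w_0$ and $h$ depend only on $w$ and $s$. All linearizing transformations are therefore Sundman transformations in the same variables $(t,x)=(s,w)$. Sec.~\ref{s3} now gives case (a), (b) or (d).

\subsubsection{Type (II)}\label{II}
Suppose first that (\ref{reg}) holds. Differentiating $X\tilde w_0=e^hQ$ twice in $y$ gives $\sigma_{yy}\,\partial_s\tilde w_0=0$. So $\tilde w_0=U(w)$ and $Q=e^{-h}U_wy$, and
\[
\xi=yh_w+\sigma h_s,\qquad\eta=yU_{ww}/U_w-\xi .
\]
Since $\varphi=\gamma=0$, we have $T_k=y_k$. By (\ref{R}), the part of (\ref{cmp}) of weight $m-1$ is, for fixed $w$ and $s$, the equation $H=0$ of Lemma~\ref{l2} with
\[
(\hat\rho,\hat\eta,\hat\xi)=(\rho,\eta,\xi),\qquad\hat B=\tilde a_{n-1}e^h-a_{n-1}.
\]
The second relation in (\ref{rel}) becomes
\[
3(m+1)\big(U_{ww}/U_w-\xi_y\big)=(2m^2+m+3)\,\xi_y .
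\]
Thus $0=\xi_{yy}=\sigma_{yy}h_s$, and $h=h(w)$. We may now use (\ref{cmp}) at level $0$, with $N$ the $w$-line, $X=0$, $Y=\partial_w$ and $m=n\geq4$. It gives $U_{ww}=h_w=0$, so the two transformations are equivalent.

The alternative (\ref{sing}) requires $n=4$. It is worked out in Appendix~A.3 and leads exactly to case (c).

\subsubsection{Type (III)}
Here $n\geq5$. Fix $w_0,w_1,s$. By (\ref{low}), the functions $e^h\tilde w_1$ and $e^hQ$ of $y$ lie in the span of $1,y,\sigma$. Under (\ref{sing}) this span would contain the four independent functions $1,y,v^{-3/2},v^{-5/2}$. So (\ref{reg}) holds.

Differentiating $X\tilde w_0=e^h\tilde w_1$ in $y$ gives $\partial_{w_1}\tilde w_0+\sigma_y\partial_s\tilde w_0=0$. As $\sigma_{yy}\neq0$, it follows that $\tilde w_0=U(w_0)$. Differentiating $X\tilde w_1=e^hQ$ twice gives $\partial_s\tilde w_1=0$. Therefore $\tilde w_1$ and $e^h=U'w_1/\tilde w_1$ depend only on $w_0$ and $w_1$, and $\partial_{w_1}\tilde w_1=e^hQ_y\neq0$.

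Use (\ref{cmp}) at level $1$ on the $(w_0,w_1)$-plane, with $X=w_1\partial_{w_0}$, $Y=\partial_{w_1}$ and $m=n-1\geq4$. It gives $h=h(w_0)$. Level $0$ then gives $U''=h'=0$, and the transformations are equivalent. This is case (d), and the proof of Theorem~\ref{main} is complete.

\subsection{Recovery by quadratures}

Finiteness implies that the transformation can be recovered from the equation alone. Let $K$ be the field generated over $\mathbb Q$ by $t,x,\dots,x_n$, the function $\Phi$ and all its partial derivatives. Let $d$ denote the exterior derivative on $J^n$.

\begin{theorem}\label{quadr}
Under the hypotheses of Theorem~\ref{main}, let $(F,G)$ be a linearizing transformation that is not a contact transformation. Then every coefficient of
\[
\omega_1=\frac{dG}{G},\qquad\omega_2=\frac{d(DF)}{DF},\qquad\omega_3=\frac{dF}{DF}
\]
is algebraic over $K$ of degree at most $n+1$. It lies in $K$ if the equation is nowhere of the form (b) or (c). Hence the transformation is given by three quadratures,
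\[
G=\exp\int\omega_1,\qquad F=\int\Big(\exp\int\omega_2\Big)\omega_3 .
\]
In particular, $F$ and $G$ are Liouvillian when $\Phi$ is rational.
\end{theorem}

\begin{proof}
We use Seidenberg's embedding theorem \cite[Theorem~1]{PPR}. It says that if $K$ is a countably generated differential field of meromorphic functions on a domain in $\mathbb C^l$, then every finitely generated differential field extension of $K$ embeds over $K$ into the meromorphic functions on some subdomain.

Put $\nu=n+1$, or $\nu=1$ if the equation is nowhere of the form (b) or (c). By Theorem~\ref{main} there are at most $\nu$ linearizing transformations on any subdomain. Let $f$ be a coefficient of some $\omega_i$; it is unchanged by equivalence. Let $K_1$ be the differential field generated over $K$ by $F,G$ and the constants in (\ref{lin}).

Suppose that $f$ is not algebraic of degree at most $\nu$ over $K$. Then $K(f)$ has $\nu+1$ distinct $K$-embeddings into a common field. So, in the tensor product over $K$ of $\nu+1$ copies of $K_1$, the element $\prod_{i<j}(f_i-f_j)$ formed from the copies of $f$ is nonzero. In characteristic zero this ring is reduced, and its minimal primes are differential ideals. Divide by a minimal prime that avoids this element, and take fractions. We obtain a finitely generated differential extension of $K$ containing $\nu+1$ copies of $K_1$ with distinct $f_i$.

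Embed this extension by Seidenberg's theorem. Being a linearizing transformation of a given depth is expressed by differential equations and inequations over $K$. Each copy of $(F,G)$ therefore becomes such a transformation on a subdomain. These $\nu+1$ transformations are pairwise inequivalent, a contradiction.
\end{proof}

\section{Infinite families in low orders}\label{s5}

\subsection{Second and third order ODEs}

For $n=2$, infinite sequences of nonlocal transformations are given in \cite{CSL}. For $n=3$ one has the identity
\begin{equation}
(v^{3/2}\nabla)^3v^{-1}=-v^{5/2}\nabla^3v,\label{inv}
\end{equation}
which follows from $(v^{3/2}\nabla)^2v^{-1}=\frac12(\nabla v)^2-v\nabla^2v$. This is the known inversion of $w'''=0$; see \cite{EE} and \cite[Sec.~3]{CSL}. Taking $v=w-p$ with an arbitrary constant $p$ turns one transformation to $w_3=0$ into a one-parameter family of inequivalent ones.

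\subsection{Fourth order ODEs}

The restriction to depth $1$ for $n=4$ is also necessary. Consider
\begin{equation}
3(tx_2-x_1)\,x_4=5t\,x_3^2 .\label{four}
\end{equation}
Put $v=\big(\tfrac32(tx_2-x_1)\big)^{2/3}$, so that $Dv=tx_3v^{-1/2}$. For $F=x_2$ and $G=x_3/v$ we find
\[
w_1=v,\qquad w_2=tv^{1/2},\qquad w_3=\frac{v^{3/2}}{x_3}+\frac{t^2}{2},\qquad
Dw_3=\frac{5tx_3^2-3(tx_2-x_1)x_4}{2x_3^2}.
\]
Thus (\ref{four}) becomes $w_4=0$. The function $s=t^2x_2-2tx_1+2x$ satisfies $\nabla s=w_2^2$, which is the classical Hilbert--Cartan equation. For a constant $\epsilon$, set
\[
\tilde F=w_0-\epsilon s+2\epsilon w_1w_2+\tfrac23\epsilon^2w_2^3,\qquad\tilde G=(1+2\epsilon w_3)\,G .
\]
Then $\nabla\tilde F=(w_1+\epsilon w_2^2)(1+2\epsilon w_3)$, and so
\[
\tilde w_1=w_1+\epsilon w_2^2,\qquad\tilde w_2=w_2,\qquad\tilde w_3=\frac{w_3}{1+2\epsilon w_3},\qquad\tilde w_4=\frac{w_4}{(1+2\epsilon w_3)^3}.
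\]
These are linearizing transformations of depth $2$. They are pairwise inequivalent, because the ratio of any two of the functions $\tilde G$ is nonconstant.

\section{Conclusion}\label{s6}

We have determined the maximal number of order preserving nonlocal linearizing transformations of a scalar ODE in each order. The results are collected in Table~\ref{tab}.

\begin{table}[h]
\centering
\caption{Maximal number of linearizing transformations that are not contact transformations}\label{tab}
\begin{tabular}{|l|l|l|l|}
\hline
Order & Transformations admitted & Maximal number & Attained by\\
\hline
$n=2,3$ & all & infinite (known) & $x_n=0$\\
$n=4$ & all & infinite & equation (\ref{four})\\
$n=4$ & depth $1$ & $5$ & equation (\ref{ex})\\
$n\geq5$ & all & $n+1$ & $(xD)^nx=t$\\
\hline
\end{tabular}
\end{table}

In the finite cases the transformation is unique outside the families (\ref{fam}) and (\ref{exo}), and it follows from the equation by three quadratures. For Sundman transformations, Theorem~\ref{sund} gives the integrands and the linearizability conditions explicitly. For the other types, Theorem~\ref{quadr} shows that the integrands are algebraic over the field of the equation, but we have not derived formulas for them. The classification of fourth order equations with several transformations of depth $2$ also remains open.

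\appendix
\section{Coefficient calculations}

We use the sums
\begin{equation}
\sum_{l=1}^{k-1}\binom{k-1-l}{i}=\binom{k-1}{i+1},\qquad\sum_{l=1}^{k-1}l\binom{k-1-l}{i}=\binom{k}{i+2}.\label{sums}
\end{equation}

\subsection{Proof of Lemma~\ref{l1}}

Let $\delta_0=\sum_{i\geq1} y_{i+1}\partial_{y_i}$. By (\ref{T}), the linear part of $T_k$ is $y_k$. By Leibniz's rule and (\ref{sums}), its quadratic part is
\[
\sum_{l=1}^{k-1}(\varphi-l\gamma)\,\delta_0^{k-1-l}(y_1y_l)=\sum_{i=1}^{k-1}\left[\binom{k-1}{i}\varphi-\binom{k}{i+1}\gamma\right]y_iy_{k-i}.
\]
The terms $i=1,k-1$ give $A_1$. The terms $i=2,k-2$ give $A_2=\binom k2\varphi-\big(\binom k3+k\big)\gamma$. Hence
\[
2A_2-(k-1)A_1=\tfrac16(k-3)(k+1)(k+2)\gamma ,
\]
which is (\ref{gam}).

\subsection{Proof of Lemma~\ref{l2}}

The coefficient of $y_{m-1}$ in $H$ is $\hat\rho'+(m-1)\hat\eta-\binom m2\hat\xi+\hat B$. Its derivative gives the first relation in (\ref{rel}). By (\ref{sums}), the quadratic part of $H$ is
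\[
\sum_{i=1}^{m-2}\left[\frac12\binom{m-1}{i}\hat\rho''+\binom{m-1}{i+1}\hat\eta'-\binom{m}{i+2}\hat\xi'\right]y_iy_{m-1-i}.
\]
Eliminating $\hat\rho''$, we obtain
\[
[y_1y_{m-2}]H=\frac{m-2}{6}\Big((2m^2+m+3)\hat\xi'-3(m+1)\hat\eta'\Big),
\]
which gives the second relation. For $m\geq5$ we also obtain
\[
[y_2y_{m-3}]H=\frac{m-3}{24}\Big(m(5m^2-3m+10)\hat\xi'-8(m-1)(m+1)\hat\eta'\Big).
\]
These two expressions are independent, because
\[
8(m-1)(2m^2+m+3)-3m(5m^2-3m+10)=(m-4)(m+2)(m+3)\neq0 .
\]
So $\hat\eta'=\hat\xi'=0$ for $m\geq5$.

For $m=4$, the coefficient of $y_1^3$ is $\hat\rho'''+\hat\eta''-\hat\xi''$. The second derivative of the coefficient of $y_3$ is $\hat\rho'''+3\hat\eta''-6\hat\xi''$. Their difference gives $2\hat\eta''=5\hat\xi''$.

\subsection{The exceptional fourth order family}

Let $n=4$ and $r=1$, and assume (\ref{sing}). Put $U=\tilde w_0$, $b=a_3$ and $\tilde b=\tilde a_3$. Primes denote $\partial_y$. Since $XU=e^hQ$ is not linear in $y$, the functions $w$ and $U$ are independent. We may therefore take $s=U$, and then
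\[
X=y\partial_w+\sigma\partial_U,\qquad\sigma=\kappa\big(\alpha v^{-5/2}+\beta v^{-3/2}\big).
\]
Put $P=Xq$, $A=X\alpha/\alpha$, $C=X\beta/\alpha$ and $V=X\theta$, where $\theta=\log(\alpha/\kappa^2)$. From (\ref{sing}),
\[
\rho=-(P+vA+v^2C),\qquad\eta=A+\frac{2P}{v},\qquad\eta-2\xi=V-\frac Pv,\qquad Xu=-\frac{P}{2v^2}.
\]
By (\ref{S}), $S_2=y_2+uy_1^2+\mu y_1+(\text{weight }0)$, where
\[
\mu=\eta-\xi+u\rho+\rho'=\tfrac12V+\frac Pv-P'-vA'-\tfrac32vC-v^2C'.
\]
The coefficients of $y_2$ and $y_1^2$ in (\ref{cmp}) give
\[
\mu+\eta-2\xi+\tilde be^h=b,\qquad Xu+\mu'-2u\mu+(\eta-2\xi+\tilde be^h)u=0 .
\]
Eliminate $\mu$ from the second equation by means of the first. Then insert the expression for $\mu$ into the first. The results are
\begin{align}
P'+b&=vV'+\tfrac32V,\label{a1}\\
\tilde b\kappa v^{-3/2}&=v(V+A)'+v\big(vC'+\tfrac32C\big).\label{a2}
\end{align}

Each of $P,V,A,C$ is a combination of $y=v+q$ and $\sigma$, with coefficients depending on $w$ and $U$. Also $v\sigma'+\frac32\sigma=-\kappa\alpha v^{-5/2}$. We compare powers of $v$.
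\begin{itemize}
\item In (\ref{a1}), the powers $v^{-7/2},v^{-5/2},v,1$ give in turn $q_U=0$, $\theta_U=0$, $\theta_w=0$ and $q_w=-b$. So $V=0$.
\item In (\ref{a2}), the powers $v^{-5/2},v^{-3/2},v^2,v$ give in turn $\alpha_U=0$, $\beta_U=-\tilde b$, $\beta_w=0$ and $\alpha_w=0$.
\end{itemize}
Thus $\alpha$ and $\kappa$ are constants, and by rescaling $\tilde F$ and $\tilde G$ we make both equal to $1$. For some constants $p,\tilde p$ we then have
\begin{equation}
v=w_1+bw-p,\qquad v^{-1}=\tilde w_1+\tilde bU-\tilde p,\qquad\tilde\nabla=v^{3/2}\nabla.\label{pair}
\end{equation}

Put $\Pi=a_2w_2+a_1w_1+a_0w-c$, and define $\tilde\Pi$ likewise. The two linear equations are $\nabla^3v+\Pi=0$ and $\tilde\nabla^3v^{-1}+\tilde\Pi=0$. By (\ref{inv}) they agree exactly when $\tilde\Pi=-v^{5/2}\Pi$. The coefficient of $w_2$ gives $\tilde a_2v^{-1/2}=a_2v^{5/2}$, so $a_2=\tilde a_2=0$. Then $\Pi$ and $\tilde\Pi$ are rational in $v$, so both vanish.

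The equation is therefore $\nabla^3v=0$. In the contact coordinates $(t,x,\dot x)=(w,U,\sigma/y)$ it is (\ref{exo}), and the two transformations are (\ref{exotr}). Conversely, for any constants the transformations (\ref{exotr}) satisfy (\ref{pair}). By (\ref{inv}) they take (\ref{exo}) to $w_4+bw_3=0$ and $\tilde w_4+\tilde b\tilde w_3=0$. They are inequivalent, since $v$ is not constant.

Finally, take any transformation of depth $1$ that linearizes the equation and is inequivalent to the first. By Sec.~\ref{II} it also satisfies (\ref{sing}), and hence (\ref{pair}), with its own $\hat U$ and $\hat v$. So
\[
y\hat U_w+\sigma\hat U_U=X\hat U=\hat v^{-5/2}+\hat\beta\hat v^{-3/2}.
\]
Comparing the singular points in $y$ gives $\hat v=v$. Comparing powers of $v$ then shows that $\hat U_w=0$ and that $\hat U_U$ is constant. This transformation is therefore equivalent to the second one in (\ref{exotr}), and there are exactly two.

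\end{document}
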